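\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, enumitem}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tf}{\tilde f}
\newcommand{\Gf}{\overrightarrow{G}_f}
\newcommand{\Cf}{\Conn\bigl(\Hom(G,H),f\bigr)}

\title{Homotopy types of Hom complexes whose codomains are locally Helly}
\author{Claude}
\date{Autonomous unpublished manuscript}

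\begin{document}
\begin{abstract}
The connected components of the Hom complex $\Hom(G,H)$ are known to be aspherical when $H$ is a cycle or a square-free graph.
We prove this for every graph $H$ satisfying a local Helly condition on neighborhoods, and we compute the fundamental group of each component, which determines its homotopy type.
The new codomains include nonpositively curved quadrangulations of surfaces and the circular cliques $K_{k/q}$ with $2<k/q<4$.
We also prove a converse: if a connected graph violates the condition and a triangle is attached at each of its vertices, then every finite connected complex occurs, up to homotopy, as a component of a Hom complex with this one codomain.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Introduction}
All graphs below are undirected and simple, and they are finite except when they arise as covers.
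The homomorphisms from a graph $G$ to a graph $H$ form the vertex set of a polyhedral complex $\Hom(G,H)$, the \emph{Hom complex} \cite{BaKo06}.
Its origin is Lov\'asz's topological lower bound for the chromatic number \cite{Lov78}.
It also appears in combinatorial reconfiguration, because a path in its $1$-skeleton transforms one homomorphism into another by changing one value at a time \cite{Wro20}.

There are few codomains $H$ for which the components of $\Hom(G,H)$ are understood for all $G$.
Extending work of \v{C}uki\'c and Kozlov \cite{CuKo06}, Fujii, Iwamasa, Kimura, Nozaki, and Suzuki \cite{FIKNS} proved that, for a connected $G$, each component of $\Hom(G,C_k)$ has the homotopy type of a point or a circle.
Fujii--Kimura--Nozaki \cite{FKN} and Matsushita \cite{Mat25} then treated all \emph{square-free} codomains, that is, those without a $4$-cycle. There the only further possibility is a component of the graph $H\times K_2$.
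In this paper we admit $4$-cycles, and restrict only how they meet at a vertex. We write $N(x)$ for the set of neighbors of $x$.

\begin{definition}
\label{def:locally-Helly}
A graph $H$ is \emph{locally Helly} if, for all vertices $z,x_1,\dots,x_k$ ($k\geq1$) such that $N(z)\cap N(x_i)\cap N(x_j)\neq\emptyset$ for all $i$ and $j$, we have $N(z)\cap N(x_1)\cap\dots\cap N(x_k)\neq\emptyset$.
\end{definition}

Every cycle and every square-free graph is locally Helly; Proposition~\ref{prop:examples} gives further examples.
Let $H^\square$ be the $2$-complex obtained from $H$ by filling each $4$-cycle with a disk.
A connected complex is \emph{aspherical} if its universal cover is contractible.
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $G$ be a graph and $H$ a locally Helly graph. Then every connected component of $\Hom(G,H)$ is aspherical.
If $G$ and $H$ are connected and have at least two vertices, then the component containing $f\colon G\to H$ is a $K(\Pi_f,1)$, where $\Pi_f$ is the subgroup of $\pi_1(H^\square)$ given in Definition~\ref{def:Pi-f}.
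\end{theorem}

The group $\Pi_f$ consists of the classes of even length which centralize the image of $f_*\colon\pi_1(G)\to\pi_1(H^\square)$ and satisfy certain distance conditions. These conditions come from the directed cycles of a finite digraph $\Gf$ (Definition~\ref{def:digraph}).
The answer is especially simple in the next two cases.

\begin{corollary}
\label{cor:hyperbolic}
Let $G$ and $H$ be connected graphs with at least two vertices. Suppose that $H$ is locally Helly and that $\pi_1(H^\square)$ is word-hyperbolic. Then the component of $\Hom(G,H)$ containing $f$ is homotopy equivalent to
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a component of $\Hom(K_2,H)$, if $f_*$ is trivial;
\item a circle, if the image of $f_*$ is nontrivial and abelian and $\Gf$ has no directed cycle;
\item a point, in all other cases.
\end{enumerate}
For a fixed $H$, the case can be decided in time polynomial in the size of $G$.
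\end{corollary}

For cycles and square-free graphs the group $\pi_1(H^\square)$ is free, so Corollary~\ref{cor:hyperbolic} already contains the main theorems of \cite{FIKNS,FKN,Mat25}.

The \emph{circular clique} $K_{k/q}$ has vertex set $\Z/k\Z$, with $x$ adjacent to $y$ when $y-x$ is one of $q,q+1,\dots,k-q$ modulo $k$. The odd cycles are the graphs $K_{(2q+1)/q}$.

\begin{corollary}
\label{cor:circular}
Let $G$ be a connected graph with at least two vertices, let $2<k/q<4$, and let $f\colon G\to K_{k/q}$ be a homomorphism.
If $G$ has a cycle $(v_0,v_1,\dots,v_m=v_0)$ with $f(v_{i+1})-f(v_i)=q$ in $\Z/k\Z$ for all $i$, then the component of $\Hom(G,K_{k/q})$ containing $f$ is contractible. If there is no such cycle, it has the homotopy type of a circle.
\end{corollary}

The bound $4$ is sharp (Remark~\ref{rem:four}). The hypothesis of Theorem~\ref{thm:main} is also sharp, in the following sense.
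Let $H^+$ be obtained from $H$ by attaching a pendant triangle at every vertex.

\begin{theorem}
\label{thm:converse}
Let $H$ be a connected graph.
If $H$ is locally Helly, then all components of $\Hom(G,H^+)$ are aspherical for every $G$.
If it is not, then every finite connected simplicial complex is homotopy equivalent to a component of $\Hom(G,H^+)$ for some connected graph $G$.
\end{theorem}

Attaching a pendant triangle creates no $4$-cycle, so the square-free graphs are closed under this operation.
By Theorem~\ref{thm:converse}, the locally Helly graphs form the \emph{largest} class of connected codomains which has this closure property and yields only aspherical components.

To prove Theorem~\ref{thm:main}, we pass to the $1$-skeleton $X$ of the universal cover of $H^\square$, and show that the local condition on $H$ implies a global Helly property for $X$.
Each component of $\Hom(G,H)$ is covered by a complex of equivariant maps into $X$.
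We exhaust this cover by finite subcomplexes, and use the Helly property to fold each of them onto the preceding one.
The exhaustion is defined by distances in $X$, which allows us to read off the deck group as well.

\subsection*{Related work}
The plan of constructing a cover, contracting it, and computing its deck group comes from \cite{FIKNS,FKN,Mat25}, and the cover we use is Matsushita's \cite[Section~3]{Mat25}.
He defines it for every $H$ and proves that its components are contractible when $X$ is a tree.
The fundamental group is then obtained in \cite{FKN,Mat25} from Wrochna's classification of realizable walks in square-free graphs \cite{Wro20}.
Sections~\ref{sec:Contractibility} and~\ref{sec:Determining} replace these two steps by arguments which do not need a tree.

The graph $X$ is the universal $2$-covering of \cite{Mat17}.
Condition (Q$_o$) below and its relation to the Helly property go back to the characterization of absolute retracts of bipartite graphs by Bandelt, D\"ahlmann, and Sch\"utte \cite{BDS87}.
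Our passage from local to global follows the level-by-level method with which Chalopin, Chepoi, Hirai, and Osajda \cite{CCHO20} treated clique-Helly graphs; see Haettel \cite{Hae22} for related link conditions.

Cycles which block recoloring were used by Cereceda, van den Heuvel, and Johnson \cite{CHJ11} for $K_3$, by Wrochna \cite{Wro20} for square-free graphs, and by Brewster, McGuinness, Moore, and Noel \cite{BMMN16} for circular cliques. Our tight closed walks extend these notions.
The paper \cite{BMMN16} decides when two homomorphisms to $K_{k/q}$ with $k/q<4$ lie in the same component, and Corollary~\ref{cor:circular} supplies the homotopy types of these components.

Dochtermann \cite{Doc09} realized all finite homotopy types by Hom complexes with a fixed domain and a varying codomain with loops, whereas Theorem~\ref{thm:converse} fixes the codomain.
Dichotomies of a similar flavor are due to Meyer \cite{Mey24} for simplicial complexes and to Schnider and Weber \cite{SW23} for Boolean formulas; we use constructions from the latter.
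Meyer and Opr\v{s}al \cite{MO24} showed that all components are contractible when the codomain has a Taylor polymorphism.

\subsection*{Outline of the paper}
Section~\ref{sec:Preliminaries} fixes notation and gives examples.
Section~\ref{sec:Construction} establishes the Helly property of $X$ and describes a cover $E_f$ of the component containing $f$.
We contract $E_f$ in Section~\ref{sec:Contractibility}.
In Section~\ref{sec:Determining} we compute its deck group and deduce Theorem~\ref{thm:main} and the two corollaries.
Theorem~\ref{thm:converse} is proved in Section~\ref{sec:Necessity}.

\section{Preliminaries}
\label{sec:Preliminaries}
We write $x\sim y$ for adjacency and $d$ for the path metric. For a set $S$ of vertices, put $N(S)=\bigcup_{x\in S}N(x)$.
For an integer $r\geq0$, let $B(x,r)$ be the set of endpoints of walks of length exactly $r$ starting at $x$.
In a connected bipartite graph with at least two vertices, this is the \emph{half-ball}
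\[
B(x,r)=\{\,y\mid d(x,y)\leq r\text{ and }d(x,y)\equiv r \bmod 2\,\}.
\]
Given a vertex $o$ of such a graph, we write $N_o^-(y)$ for the set of neighbors of $y$ which are closer to $o$ than $y$ is.

A \emph{multihomomorphism} $\eta$ from $G$ to $H$ assigns a nonempty set $\eta(u)\subseteq V(H)$ to each $u\in V(G)$, in such a way that $u\sim v$ implies $x\sim y$ for all $x\in\eta(u)$ and $y\in\eta(v)$.
Ordered by pointwise inclusion, the multihomomorphisms form the face poset of $\Hom(G,H)$, and its minimal elements are the homomorphisms.
We identify a poset with its order complex, and $\Hom(G,H)$ with its face poset.
The component of a poset $P$ containing $a$ is written $\Conn(P,a)$.
We need two standard facts \cite[Section~10]{Bjo95}.
\begin{itemize}
\item Monotone maps $\varphi,\psi\colon P\to Q$ with $\varphi\leq\psi$ are homotopic.
\item (Quillen's fiber lemma.) A monotone map $\varphi\colon P\to Q$ of finite posets is a homotopy equivalence if all the fibers $\varphi^{-1}(Q_{\geq b})$ are contractible, or if all the fibers $\varphi^{-1}(Q_{\leq b})$ are.
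\end{itemize}

The following description of a minimal failure of Definition~\ref{def:locally-Helly} is useful for checking examples.

\begin{lemma}
\label{lem:violation}
Suppose that $z,x_1,\dots,x_k$ violate Definition~\ref{def:locally-Helly}, with $k$ as small as possible.
Then $k\geq3$, no $x_i$ equals $z$, and there are $a_1,\dots,a_k\in N(z)$ such that $a_j\sim x_i$ if and only if $i\neq j$.
In particular, $(z,a_j,x_i,a_l)$ is a $4$-cycle whenever $i,j,l$ are distinct.
\end{lemma}
\begin{proof}
For $k\leq2$ the condition is a tautology.
By minimality, $z$ and the $x_i$ with $i\neq j$ have a common neighbor $a_j$, which cannot be adjacent to $x_j$.
Hence $x_j\neq z$, and the $a_j$ are distinct.
\end{proof}

\begin{proposition}
\label{prop:examples}
The following graphs are locally Helly:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item cycles and square-free graphs;
\item graphs $H$ such that $H\times K_2$ has no induced subgraph isomorphic to the $3$-cube minus a vertex;
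\item graphs $H$ such that no vertex link of $H^\square$ contains a triangle, for instance those of minimum degree at least $4$ for which $H^\square$ is a closed surface;
\item the circular cliques $K_{k/q}$ with $2<k/q<4$;
\item the graph $H^+$ and the categorical product $H\times H'$, whenever $H$ and $H'$ are locally Helly.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a configuration as in Lemma~\ref{lem:violation}.
It contains a $4$-cycle and a vertex of degree at least $3$, which proves (1).
The vertices $(z,0)$, $(x_i,0)$, and $(a_i,1)$ with $i\leq3$ induce a $3$-cube minus a vertex in $H\times K_2$, which proves (2).
The edges $za_1,za_2,za_3$ span a triangle in the link of $z$, which proves (3).

For (4) we use an observation of Brewster and Noel \cite{BN15}.
Each neighborhood is an arc of $k-2q+1$ consecutive residues.
If $N(z)\cap N(x)$ were neither empty nor a subinterval of $N(z)$, then $N(x)$ would contain the $2q+1$ residues $z-q,\dots,z+q$, contrary to $k<4q$.
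Pairwise intersecting subintervals of an interval have a common point.

For (5), no new vertex of $H^+$ lies on a $4$-cycle. A configuration as in Lemma~\ref{lem:violation} in $H^+$ therefore lies in $H$, and violates the condition there.
In $H\times H'$ neighborhoods are products, so the condition can be checked in each coordinate.
\end{proof}

Finally, we recall the covers of $H^\square$ in combinatorial terms (cf.~\cite{Mat17}).
A homomorphism $p\colon Y\to H$ is a \emph{$2$-covering} if
\begin{enumerate}[label=(C\arabic*)]
\item $p$ maps $N(y)$ bijectively onto $N(p(y))$ for every $y\in V(Y)$, and
\item every walk $(y_0,y_1,y_2,y_3)$ in $Y$ with $p(y_0)\sim p(y_3)$ satisfies $y_0\sim y_3$.
\end{enumerate}
Given (C1), condition (C2) says that $4$-cycles lift to $4$-cycles.
Thus the $2$-coverings are exactly the $1$-skeletons of the covering spaces of $H^\square$, and the covering space with $1$-skeleton $Y$ is $Y^\square$.

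\section{Construction of the universal cover}
\label{sec:Construction}
Throughout Sections~\ref{sec:Construction}--\ref{sec:Determining}, $G$ and $H$ are connected graphs with at least two vertices, $H$ is locally Helly, and $f\colon G\to H$ is a homomorphism.

Let $p\colon X\to H$ be the $1$-skeleton of the universal cover of $H^\square$, and let $\Pi\cong\pi_1(H^\square)$ be its deck group, which acts freely and transitively on each fiber.
The graph $X$ is locally finite. It is bipartite, because $X^\square$ is simply connected and its $2$-cells have even boundary length.
Let $\Pi^{\ev}\subseteq\Pi$ be the subgroup, of index at most $2$, which preserves the two sides of $X$.

We first study the metric of $X$. For a vertex $o$ of a connected bipartite graph, consider the following condition.
\begin{itemize}
\item[(Q$_o$)] For every $y$ with $d(o,y)\geq2$, there is a vertex $t$ with $d(o,t)=d(o,y)-2$ which is adjacent to all of $N_o^-(y)$.
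\end{itemize}

\begin{lemma}
\label{lem:recognize}
Let $Y\to H$ be a $2$-covering with $Y$ connected and bipartite. If $Y$ satisfies \textup{(Q$_o$)} for some $o$, then $Y$ is isomorphic to $X$ over $H$.
\end{lemma}
\begin{proof}
Take a closed walk based at $o$, and a vertex $y$ on it farthest from $o$.
If $d(o,y)\geq2$, then its two neighbors on the walk lie in $N^-_o(y)$, so we may replace $y$ by the vertex $t$ of (Q$_o$).
This preserves the homotopy class in $Y^\square$ and decreases the sum of the distances from $o$.
Eventually the walk lies in the star of $o$. Hence $Y^\square$ is simply connected.
\end{proof}

\begin{proposition}
\label{prop:Q}
The graph $X$ satisfies \textup{(Q$_o$)} for every $o\in V(X)$.
\end{proposition}
\begin{proof}
Fix $h\in V(H)$. We construct a connected bipartite $2$-covering $Y\to H$ which satisfies (Q$_o$) at some vertex $o$ over $h$.
This suffices, by Lemma~\ref{lem:recognize} and the transitivity of $\Pi$ on fibers.

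We build graphs $Y_n$ with vertex set $V_0\sqcup\dots\sqcup V_n$, where $V_0=\{o\}$ and edges join only consecutive levels, together with homomorphisms $p\colon Y_n\to H$.
For $y\in V_i$ with $i\geq1$, write $N^-(y)=N(y)\cap V_{i-1}$. We maintain the following properties.
\begin{enumerate}[label=(\alph*)]
\item The map $p\colon N(y)\to N(p(y))$ is injective for every $y$, and bijective if $y\notin V_n$.
\item For $y\in V_i$ with $i\geq1$, the set $N^-(y)$ is nonempty. If $i\geq2$, its elements have a common neighbor in $V_{i-2}$.
\item Condition (C2) holds in $Y_n$.
\end{enumerate}
Let $Y_1$ be the star whose center $o$ is mapped to $h$ and whose leaves are mapped bijectively onto $N(h)$.
Given $Y_n$ with $n\geq1$, put
\[
R=\{\,(y,c)\mid y\in V_n,\ c\in N(p(y))\setminus p(N^-(y))\,\}.
\]
For elements of $R$, write $(y,c)\approx(y',c')$ if $c=c'$ and $N^-(y)\cap N^-(y')\neq\emptyset$.

We claim that if $(y_i,c)\approx(y,c)$ for $i=1,\dots,k$, then $y,y_1,\dots,y_k$ have a common neighbor in $V_{n-1}$.
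For $n=1$ take $o$.
For $n\geq2$, choose $a_i\in N^-(y)\cap N^-(y_i)$, and choose $t\in V_{n-2}$ adjacent to all of $N^-(y)$.
The sets $N(p(y))\cap N(p(y_i))$ all contain $c$, and the $i$-th of them meets $N(p(t))$ in $p(a_i)$.
As $H$ is locally Helly, the vertices $p(y),p(t),p(y_1),\dots,p(y_k)$ have a common neighbor.
By (a), it equals $p(b)$ for some $b\in N(t)$.
Applying (c) to the walks $(b,t,a_1,y)$ and $(b,t,a_i,y_i)$, we see that $b$ is adjacent to $y$ and to every $y_i$. This proves the claim.

In particular, $\approx$ is an equivalence relation.
Let $V_{n+1}=R/{\approx}$. For each $(y,c)\in R$, join its class $[y,c]$ to $y$ and set $p([y,c])=c$. This defines $Y_{n+1}$.
Property (b) follows from the claim.
Property (a) holds on $V_n$ by the definition of $R$. It holds on $V_{n+1}$ because the neighborhood of a new vertex is contained in $N(b)$ for some $b\in V_{n-1}$.

For (c), take a walk $(y_0,y_1,y_2,y_3)$ in $Y_{n+1}$ with $p(y_0)\sim p(y_3)$.
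The parity of the level alternates along the walk, so after reversing it if necessary we have $y_1,y_3\notin V_{n+1}$.
If $y_2\in V_{n+1}$, we use (b) to replace it by a common neighbor of $y_1$ and $y_3$ in $V_{n-1}$.
If now $y_0\notin V_{n+1}$, the walk lies in $Y_n$ and we are done.
Otherwise $y_0=[y_1,c]$ with $c\sim p(y_3)$, and $y_2\in V_{n-1}$.
Suppose that $y_3$ had a neighbor $y'$ in $Y_n$ with $p(y')=c$. Then (c) for the walk $(y_1,y_2,y_3,y')$ would give $y'\in N^-(y_1)$, contrary to $(y_1,c)\in R$.
So there is no such neighbor, and (a) gives $y_3\in V_n$ and $(y_3,c)\in R$.
The vertex $y_2$ shows that $(y_3,c)\approx(y_1,c)$, whence $y_0\sim y_3$.

The union $Y=\bigcup_nY_n$ is a connected bipartite $2$-covering. In it, $V_n$ is the set of vertices at distance $n$ from $o$, so (b) is (Q$_o$).
\end{proof}

The next statement is essentially contained in \cite{BDS87}. We give a proof, since $X$ may be infinite.

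\begin{proposition}
\label{prop:Helly}
Finitely many pairwise intersecting half-balls in $X$ have a common vertex.
\end{proposition}
\begin{proof}
We first show that if $d(x,x')<d(x,y)+d(y,x')$, then $N^-_x(y)\cap N^-_{x'}(y)\neq\emptyset$.
Along any geodesic $(y=y_0,\dots,y_m=x')$ there is a first index $j$ with $d(x,y_{j+1})<d(x,y_j)$. Choose the geodesic so that $j$ is minimal.
If $j\geq1$, then $y_{j-1}$ and $y_{j+1}$ are distinct elements of $N^-_x(y_j)$, so $d(x,y_j)\geq2$.
Replacing $y_j$ by the vertex given by (Q$_x$) then decreases $j$.
Hence $j=0$, and $y_1$ is the required vertex.

Now let $B_i=B(x_i,r_i)$, for $1\leq i\leq k$ with $k\geq 2$, intersect pairwise. They lie on the same side of $X$.
By induction $B_1\cap\dots\cap B_{k-1}$ is nonempty, and we choose $y$ in this set as close to $x_k$ as possible.
Suppose that $y\notin B_k$, so that $d(x_k,y)\geq r_k+2$.
Let $t$ be the vertex given by (Q$_{x_k}$) for $y$. It is at distance $2$ from $y$ and closer to $x_k$.
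We obtain a contradiction by showing that $t\in B_i$ for each $i<k$.
This is clear if $d(x_i,y)\leq r_i-2$.
If $d(x_i,y)=r_i$, then
\[
d(x_i,x_k)\leq r_i+r_k<d(x_i,y)+d(y,x_k),
\]
so there is $a\in N^-_{x_i}(y)\cap N^-_{x_k}(y)$. Since $t\sim a$ and $d(x_i,a)=r_i-1$, we get $t\in B_i$.
\end{proof}

We turn to the Hom complex.
Let $T$ be the universal covering tree of $G$, with deck group $\Gamma\cong\pi_1(G)$, and write $\bar u\in V(G)$ for the image of $u\in V(T)$.
Choose a lift $\tf\colon T\to X$ of $f$.
It determines a homomorphism $f_*\colon\Gamma\to\Pi$ by the rule $\tf(\gamma u)=f_*(\gamma)\tf(u)$.
Let $Z_f$ be the centralizer of $f_*(\Gamma)$ in $\Pi$.

\begin{definition}
Let $D_f$ be the poset of multihomomorphisms $\eta$ from $T$ to $X$ such that $\eta(\gamma u)=f_*(\gamma)\eta(u)$ for all $\gamma\in\Gamma$ and $u\in V(T)$.
Put $E_f=\Conn(D_f,\tf)$, and define $p_f\colon D_f\to\Hom(G,H)$ by $p_f(\eta)(\bar u)=p(\eta(u))$.
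\end{definition}

The following is due to Matsushita \cite{Mat25}, who works with the universal $2$-covering of $G$ in place of $T$.

\begin{proposition}
\label{prop:covering}
The map $p_f\colon E_f\to\Cf$ is a covering map with deck group $\{\,\alpha\in Z_f\mid\alpha\tf\in E_f\,\}$.
\end{proposition}
\begin{proof}
Let $\eta\in D_f$. Each $\eta(u)$ lies in the neighborhood of a vertex, so $p$ is injective on it.
Hence every $\zeta\leq p_f(\eta)$ has a unique lift below $\eta$.

Next let $\zeta\geq p_f(\eta)$.
Define $\eta'(u)$ to be the set of $y\in p^{-1}(\zeta(\bar u))$ which are adjacent to every element of $A_u=\bigcup_{v\sim u}\eta(v)$.
Then $\eta'$ is equivariant and contains $\eta$.
Fix $a\in\eta(u)$ and $b_0\in A_u$.
Any $c\in\zeta(\bar u)$ lifts to a neighbor $y$ of $b_0$, and (C2) for the walks $(y,b_0,a,b)$ with $b\in A_u$ shows that $y\in\eta'(u)$.
Thus $p$ maps $\eta'(u)$ bijectively onto $\zeta(\bar u)$.
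If $u\sim v$, $y\in\eta'(u)$, and $y'\in\eta'(v)$, then (C2) for a walk $(y,b,a,y')$ with $b\in\eta(v)$ gives $y\sim y'$.
So $\eta'\in D_f$ is a lift of $\zeta$ above $\eta$. Any other such lift is contained in $\eta'$, and hence equals it.

It follows that every chain through $p_f(\eta)$ lifts uniquely to a chain through $\eta$. Therefore $p_f$ restricts to a covering map between connected components.
The lifts of $f$ to homomorphisms $T\to X$ are the maps $\alpha\tf$ with $\alpha\in\Pi$, and $\alpha\tf$ is equivariant exactly when $\alpha\in Z_f$.
So $Z_f$ acts on $D_f$ over $\Hom(G,H)$, freely and transitively on the fiber over $f$. The deck group of $E_f$ is therefore the stabilizer of $E_f$ in $Z_f$.
\end{proof}

\section{Contractibility of the universal cover}
\label{sec:Contractibility}
For $u\in V(T)$ and an integer $\ell\geq0$, define
\[
L_\ell(u)=\bigcap_{w\in B(u,\ell)}B\bigl(\tf(w),\ell\bigr)
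\qquad\text{and}\qquad
E_{f,\ell}=\{\,\eta\in D_f\mid\eta(u)\subseteq L_\ell(u)\text{ for all }u\in V(T)\,\},
\]
where $B(u,\ell)$ is taken in $T$.
We have $L_0(u)=\{\tf(u)\}$ and $L_\ell(\gamma u)=f_*(\gamma)L_\ell(u)$.
We also have $L_\ell(u)\subseteq L_{\ell+1}(u)$. Indeed, each $w\in B(u,\ell+1)$ has a neighbor $w'\in B(u,\ell)$, and $B(\tf(w'),\ell)\subseteq B(\tf(w),\ell+1)$.

The sets $L_\ell(u)$ are chosen so that the Helly property yields the following.

\begin{lemma}
\label{lem:dominate}
For every $x\in L_{\ell+1}(u)$, there is $y\in L_\ell(u)$ adjacent to every element of
\[
A(u,x)=N(x)\cap\bigcup_{v\sim u}L_{\ell+1}(v).
\]
\end{lemma}
\begin{proof}
We need a common vertex of the finitely many half-balls $B(a,1)$ with $a\in A(u,x)$ and $B(\tf(w),\ell)$ with $w\in B(u,\ell)$.
Those of the first kind all contain $x$, and those of the second kind all contain $\tf(u)$.
Take one of each kind, with $a\in L_{\ell+1}(v)$ and $v\sim u$.
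Since $w\in B(v,\ell+1)$, there is a walk of length $\ell+1$ from $\tf(w)$ to $a$. Its penultimate vertex lies in both half-balls.
Now apply Proposition~\ref{prop:Helly}.
\end{proof}

\begin{proposition}
\label{prop:contractible}
We have $E_f=\bigcup_{\ell\geq0}E_{f,\ell}$, and $E_f$ is contractible.
\end{proposition}
\begin{proof}
We first show that the inclusion $E_{f,\ell}\subseteq E_{f,\ell+1}$ is a homotopy equivalence, by an argument modeled on Kozlov's proof of the folding theorem \cite{Koz06}.
By Lemma~\ref{lem:dominate} there are maps $r_u\colon L_{\ell+1}(u)\to L_\ell(u)$ such that $r_u(x)$ is adjacent to all of $A(u,x)$. We may take $r_u(x)=x$ for $x\in L_\ell(u)$.
Since $\Gamma$ acts freely on $V(T)$, we can choose $r_u$ for one $u$ in each orbit and define the rest by $r_{\gamma u}(f_*(\gamma)x)=f_*(\gamma)r_u(x)$.

For $\eta\in E_{f,\ell+1}$, put $(r\eta)(u)=r_u(\eta(u))$.
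Let $u\sim v$, $x\in\eta(u)$, and $x'\in\eta(v)$.
As $x'\in A(u,x)$, we have $r_u(x)\sim x'$, and symmetrically $x\sim r_v(x')$.
The first relation shows that $r_u(x)\in A(v,x')$, so $r_u(x)\sim r_v(x')$ as well.
Hence the pointwise union $\eta\cup r\eta$ belongs to $E_{f,\ell+1}$, and $r$ is a monotone retraction onto $E_{f,\ell}$.
The inequalities $\eta\leq\eta\cup r\eta\geq r\eta$ show that $r$ is homotopic to the identity.
Since $E_{f,0}=\{\tf\}$, every $E_{f,\ell}$ is contractible, and in particular contained in $E_f$.

To prove that the union is all of $E_f$, it suffices to show that it is closed under passing to comparable elements. It is clearly closed downward.
Let $\eta\in E_{f,\ell}$ and $\eta\leq\eta'\in D_f$, and take $y\in\eta'(u)$ and $w\in B(u,\ell+1)$.
There is $v\sim u$ with $w\in B(v,\ell)$.
Any $b\in\eta(v)$ is adjacent to $y$ and lies in $B(\tf(w),\ell)$, so $y\in B(\tf(w),\ell+1)$.
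Thus $\eta'\in E_{f,\ell+1}$.

Finally, a map from a sphere to $E_f$ has its image in some $E_{f,\ell}$, and so is null-homotopic. Whitehead's theorem \cite[Theorem~4.5]{Hat02} completes the proof.
\end{proof}

\section{Determining the homotopy type}
\label{sec:Determining}
It remains to decide which $\alpha\in Z_f$ satisfy $\alpha\tf\in E_f$.

\begin{definition}
\label{def:Pi-f}
Let $W$ be a closed walk of positive length in $G$.
A \emph{ray over $W$} is a sequence $x_n=\tf(u_n)$, $n\geq0$, where $(u_n)$ is a lift to $T$ of the infinite walk which repeats $W$.
We call $W$ \emph{tight} if $d(x_0,x_n)=n$ for all $n$.
Let $\Pi_f$ be the set of all $\alpha\in Z_f\cap\Pi^{\ev}$ such that every ray $(x_n)$ over a tight closed walk satisfies
\begin{equation}
\label{eqn:ray}
d(x_0,\alpha x_n)\leq n\quad\text{for some }n\geq0.
\end{equation}
\end{definition}

Two rays over $W$ differ by an element of $f_*(\Gamma)$. Hence neither tightness nor, for $\alpha\in Z_f$, condition \eqref{eqn:ray} depends on the choice of the ray.

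Tight closed walks can be detected without constructing $X$.
The following digraph plays the role of the orientation of $G$ used in \cite{FIKNS}. Its second coordinate records the directions which lead back toward a base point, in the spirit of Cannon's cone types \cite{Can84}.

\begin{definition}
\label{def:digraph}
The vertices of the digraph $\Gf$ are the pairs $(v,S)$ with $v\in V(G)$ and $\emptyset\neq S\subseteq N(f(v))$.
There is an arc from $(v,S)$ to $(v',S')$ if
\[
v\sim v',\qquad f(v')\notin S,\qquad\text{and}\qquad S'=N(f(v'))\cap N(S).
\]
\end{definition}

Note that the set $N(f(v'))\cap N(S)$ is never empty, as it contains $f(v)$.

\begin{lemma}
\label{lem:automaton}
Let $(v_0,\dots,v_n)$ be a walk in $G$, let $(y_0,\dots,y_n)$ be a walk in $X$ with $p(y_i)=f(v_i)$, and let $o\neq y_0$ be a vertex of $X$.
Then $d(o,y_n)=d(o,y_0)+n$ if and only if $\Gf$ has a directed walk $(v_0,S_0),\dots,(v_n,S_n)$ with $S_0=p(N^-_o(y_0))$.
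In this case $S_i=p(N^-_o(y_i))$ for all $i$.
\end{lemma}
\begin{proof}
By induction it suffices to treat $n=1$. Put $S_0=p(N^-_o(y_0))$.
As $X$ is bipartite, $d(o,y_1)=d(o,y_0)+1$ means that $y_1\notin N^-_o(y_0)$, which by (C1) means that $f(v_1)\notin S_0$.
Assuming this, we must show that a neighbor $y$ of $y_1$ lies in $N^-_o(y_1)$ if and only if $p(y)\in N(S_0)$.

The vertex $t$ given by (Q$_o$) for $y_1$ lies in $N^-_o(y_0)$ and is adjacent to all of $N^-_o(y_1)$. This proves one implication.
Conversely, suppose that $p(y)\sim p(s)$ with $s\in N_o^-(y_0)$. Then (C2) for $(y,y_1,y_0,s)$ gives $y\sim s$, so $d(o,y)\leq d(o,y_0)$ and $y\in N^-_o(y_1)$.
\end{proof}

\begin{corollary}
\label{cor:tight}
Every directed cycle of $\Gf$ projects to a tight closed walk. Conversely, if $G$ has a tight closed walk, then $\Gf$ has a directed cycle.
\end{corollary}
\begin{proof}
Let $(v_n,S_n)_{n\geq0}$ run repeatedly around a directed cycle, and let $(x_n)$ be a ray over its projection.
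Choose $o\in N(x_0)$ with $p(o)\in S_0$.
By induction on $n$, there is a directed walk $(v_n,S'_n)_{n\geq0}$ with $S'_0=\{p(o)\}$ and $S'_n\subseteq S_n$.
Lemma~\ref{lem:automaton} gives $d(o,x_n)=n+1$, so $d(x_0,x_n)=n$.

Conversely, let $(x_n)$ be a ray over a tight closed walk. Lemma~\ref{lem:automaton}, applied to $(x_1,x_2,\dots)$ with $o=x_0$, gives an infinite directed walk in the finite digraph $\Gf$.
\end{proof}

\begin{theorem}
\label{thm:homotopy-type}
For $\alpha\in Z_f$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\alpha\tf\in E_f$.
\item $\alpha\in\Pi_f$.
\item $\alpha\in\Pi^{\ev}$, and \eqref{eqn:ray} holds for the rays over the projection of each directed cycle of $\Gf$, read from any starting vertex.
\end{enumerate}
Consequently, $\Pi_f$ is a subgroup of $\Pi$, and $\Cf$ is a $K(\Pi_f,1)$.
\end{theorem}
\begin{proof}
Assume (1). By Proposition~\ref{prop:contractible}, there is $\ell$ such that $\alpha\tf(u)\in B(\tf(w),\ell)$ whenever $w\in B(u,\ell)$.
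This half-ball also contains $\tf(u)$, so $\alpha\in\Pi^{\ev}$.
For a ray $x_n=\tf(u_n)$, taking $u=u_\ell$ and $w=u_0$ gives $d(x_0,\alpha x_\ell)\leq\ell$. Thus (2) holds.
By Corollary~\ref{cor:tight}, (2) implies (3).

Assume (3), put $g=\alpha\tf$, and suppose that $g\notin E_f$.
The function $u\mapsto d(\tf(u),g(u))$ is $\Gamma$-invariant, so it has a maximum $M$.
Let $K$ be the number of vertices of $\Gf$, and put $\ell=MK$.
Since $g\notin E_{f,\ell}$, there is a walk $(u_0,\dots,u_\ell)$ in $T$ with $g(u_\ell)\notin B(o,\ell)$, where $o=\tf(u_0)$.
As $\alpha\in\Pi^{\ev}$, the distance $d(o,g(u_\ell))$ has the parity of $\ell$, and therefore exceeds $\ell$.
The integers $\delta_i=d(o,g(u_i))-i$ thus satisfy
\[
M\geq\delta_0\geq\delta_1\geq\dots\geq\delta_\ell\geq1.
\]
Hence $\delta_i$ is constant on some $K+1$ consecutive indices.
By Lemma~\ref{lem:automaton}, the pairs $\bigl(\bar u_i,p(N^-_o(g(u_i)))\bigr)$ for these indices form a directed walk in $\Gf$.
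This walk repeats a vertex, so it contains a directed cycle, say from index $i$ to index $j$.

Let $(u'_n)_{n\geq0}$ be the lift, starting at $u_i$, of the infinite walk which repeats $(\bar u_i,\dots,\bar u_j)$, and put $x_n=\tf(u'_n)$.
We can run around the directed cycle indefinitely, so Lemma~\ref{lem:automaton} gives
\[
d(o,\alpha x_n)=d(o,g(u_i))+n>i+n\quad\text{for all }n.
\]
Since $d(o,x_0)\leq i$, we obtain $d(x_0,\alpha x_n)>n$ for all $n$. This contradicts (3), and (1) follows.

The last assertion now follows from Propositions~\ref{prop:covering} and~\ref{prop:contractible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second assertion is part of Theorem~\ref{thm:homotopy-type}.
For arbitrary $G$ and $H$, the complex $\Hom(G,H)$ is the product of the complexes $\Hom(G',H)$ over the components $G'$ of $G$.
If $G'$ is a single vertex, this factor is a simplex.
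Otherwise it is the disjoint union of the $\Hom(G',H')$, where $H'$ runs over the components of $H$ with at least two vertices, and these are locally Helly.
A finite product of aspherical complexes is aspherical.
\end{proof}

For cycles and square-free graphs, one tight closed walk makes the component contractible. This is no longer true in our setting.

\begin{example}
Let $H$ be the $m\times m$ toroidal grid with $m\geq5$. Then $X$ is the square grid $\Z^2$ and $\Pi=(m\Z)^2$.
For $G=K_2$ there is no tight closed walk, so each component is homotopy equivalent to a torus.
Next let $f\colon C_{2m}\to H$ trace a closed staircase of class $(m,m)$.
The tight closed walks are those running around $C_{2m}$ in one of the two directions. For $\alpha=(a,b)$ and large $n$, they give $d(x_0,\alpha x_n)=n\pm(a+b)$.
Since $d(x_0,\alpha x_n)-n$ is nonincreasing, $\Pi_f=\{\,(a,b)\in\Pi\mid a+b=0\,\}$, and the component is homotopy equivalent to a circle.
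If instead $f\colon C_m\to H$ traces a horizontal cycle, the distances are $n\pm a+|b|$, and the component is contractible.
\end{example}

Two observations are needed for the corollaries.

\begin{lemma}
\label{lem:powers}
If $G$ has a tight closed walk, then $f_*(\Gamma)$ contains an element $\beta$ of infinite order with $\langle\beta\rangle\cap\Pi_f=\{1\}$.
\end{lemma}
\begin{proof}
Let $x_n=\tf(u_n)$ be a ray over a tight closed walk of length $m$.
There is $\gamma\in\Gamma$ with $\gamma u_n=u_{n+m}$ for all $n$. Put $\beta=f_*(\gamma)$.
For $j\geq1$ we have $d(x_0,\beta^jx_n)=n+jm$ for all $n$, so $\beta^j$ does not belong to the group $\Pi_f$.
\end{proof}

\begin{lemma}
\label{lem:torsion-free}
The group $\Pi$ is torsion-free.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:contractible} with $G=T=K_2$. Then $\bigcup_\ell L_\ell(u)$ is the whole side of $X$ containing $\tf(u)$.
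So $E_f$ is isomorphic to the poset of unordered pairs $\{A,A'\}$ of nonempty subsets of $V(X)$ in which every vertex of $A$ is adjacent to every vertex of $A'$.
This poset is thus contractible. It is finite-dimensional, and $\Pi$ acts on it.
Suppose that $\alpha$ fixes $\{A,A'\}$. We cannot have $\alpha A=A'$, since $H$ has no loops. So $\alpha A=A$, and $\alpha=1$ because $p$ is injective on $A$.
Hence $\Pi$ acts freely on the order complex, and has a finite-dimensional $K(\Pi,1)$. Such a group is torsion-free \cite[Proposition~2.45]{Hat02}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperbolic}]
In a hyperbolic group, an element $\beta$ of infinite order generates a subgroup of finite index in its centralizer $C(\beta)$ \cite[Corollary~III.$\Gamma$.3.10]{BH99}.
A torsion-free virtually cyclic group is cyclic, so Lemma~\ref{lem:torsion-free} gives $C(\beta)\cong\Z$ for every $\beta\neq1$ in $\Pi$.

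Suppose that $\Gf$ has a directed cycle, and take $\beta$ as in Lemma~\ref{lem:powers}.
Then $f_*$ is nontrivial, and $\Pi_f$ is a subgroup of $C(\beta)\cong\Z$ meeting $\langle\beta\rangle$ trivially. Hence $\Pi_f=\{1\}$.

Suppose that $\Gf$ has no directed cycle, so that $\Pi_f=Z_f\cap\Pi^{\ev}$.
If $f_*$ is trivial, then $\Pi_f=\Pi^{\ev}$. The same group is obtained for every homomorphism $K_2\to H$, which gives (1).
If $f_*(\Gamma)$ is abelian and contains $\beta\neq1$, then $f_*(\Gamma)\subseteq C(\beta)$, so $Z_f=C(\beta)$ and $\Pi_f\cong\Z$.
If $f_*(\Gamma)$ is not abelian, it lies in no $C(\alpha)$ with $\alpha\neq1$, so $Z_f=\{1\}$.

For a fixed $H$, the digraph $\Gf$ has $O(|V(G)|)$ vertices.
The group $f_*(\Gamma)$ is generated by the images of the fundamental cycles of a spanning tree of $G$.
Whether these are trivial, and whether they commute, can be tested in polynomial time by Dehn's algorithm \cite[Section~III.$\Gamma$.2]{BH99}.
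\end{proof}

If $H^\square$ is aspherical, then the space in case (1) is homotopy equivalent to $X^\square/\Pi^{\ev}$, which is $H^\square$ or a double cover of it.
For a square-free $H$ this is a component of $H\times K_2$, in agreement with \cite{FKN,Mat25}.
For a surface of negative Euler characteristic as in Proposition~\ref{prop:examples}~(3), the possible homotopy types are a point, a circle, and a closed surface.

\begin{proof}[Proof of Corollary~\ref{cor:circular}]
We describe $X$ explicitly, in coordinates similar to those of \cite[Section~4]{Wro17}, where $\Pi\cong\Z$ is proved.
Put $s=k-2q$, so that $0<4s<2k$.
Let $Y$ be the connected bipartite graph on the pairs $(h,\varepsilon)\in\Z\times\{0,1\}$ with $h\equiv\varepsilon k\bmod2$, in which $(h,0)\sim(h',1)$ if $|h-h'|\leq s$. We call $h$ the height, and set $p(h,\varepsilon)=(h+\varepsilon k)/2\bmod k$.

A step in $Y$ changes the height by some $\delta\in\{-s,-s+2,\dots,s\}$, and changes $p$ by $(\delta+k)/2\in\{q,\dots,k-q\}$. This gives (C1).
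If a walk of length $4$ has closed image, then its total change of height is a multiple of $2k$ of absolute value at most $4s$, and hence is zero. This gives (C2).

The half-ball of radius $n$ about a vertex consists of the vertices on the appropriate side whose height differs from that of the center by at most $ns$.
Let $o=(0,0)$, and let $y=(h,\varepsilon)$ be at distance $n\geq3$ from $o$. By symmetry assume $h\geq0$, so that $h>(n-2)s$.
The vertices of $N^-_o(y)$ have heights between $(n-3)s$ and $(n-1)s$, and so they are adjacent to $((n-2)s,\varepsilon)\in B(o,n-2)$.
For $n=2$ we can take $t=o$. Thus (Q$_o$) holds, and $Y\cong X$ by Lemma~\ref{lem:recognize}.

The powers of the deck transformation $(h,\varepsilon)\mapsto(h+k,1-\varepsilon)$ act transitively on each fiber, so $\Pi\cong\Z$.
By Lemma~\ref{lem:powers}, the group $\Pi_f$ is trivial if there is a tight closed walk. Otherwise $\Pi_f=\Pi^{\ev}\cong\Z$.

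The height increments along a ray are periodic. The ray is geodesic exactly when, for every $n\geq3$, its first $n$ steps change the height by more than $(n-2)s$ in absolute value. This happens exactly when the increments are all $-s$ or all $s$.
So a closed walk is tight if and only if, after a possible reversal, $f$ increases by $q$ at each step.
Such a walk never backtracks, since $2q\not\equiv0\bmod k$, and it contains a cycle with the same property.
\end{proof}

\begin{remark}
\label{rem:four}
The complex $\Hom(K_2,K_{k/q})$ is homotopy equivalent to the neighborhood complex of $K_{k/q}$ \cite[Proposition~4.2]{BaKo06}, whose facets are the arcs of $k-2q+1$ consecutive residues.
By \cite{AAFPP16}, this is homotopy equivalent to a wedge of $2q-1$ copies of $S^{2l}$ if $\frac{k-2q}{k}=\frac{l}{l+1}$, and to $S^{2l+1}$ if $\frac{l}{l+1}<\frac{k-2q}{k}<\frac{l+1}{l+2}$.
For $k/q\geq4$ we have $l\geq1$, so asphericity fails.
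\end{remark}

\section{Necessity of the local Helly condition}
\label{sec:Necessity}
We prove Theorem~\ref{thm:converse} by encoding a complex first as a Boolean formula and then as a graph.
By a \emph{system} we mean a downward closed subposet of a finite product $\prod_i\bigl(2^{\Lambda_i}\setminus\{\emptyset\}\bigr)$, where the $\Lambda_i$ are finite sets.

\begin{lemma}
\label{lem:eliminate}
Write the elements of a system $P$ as pairs $(\eta,S)$, where $S$ is a distinguished coordinate.
Suppose that $(\eta,S),(\eta,S')\in P$ implies $(\eta,S\cup S')\in P$.
Then $(\eta,S)\mapsto\eta$ is a homotopy equivalence from $P$ onto its image $P'$, which is again a system.
\end{lemma}
\begin{proof}
Clearly $P'$ is closed downward.
On the fiber over $P'_{\geq\eta}$, the map $(\eta',S)\mapsto(\eta,S)$ is a monotone retraction lying below the identity.
Its image has a largest element, so the fiber is contractible. Apply Quillen's fiber lemma.
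\end{proof}

For a formula $\Phi$ in conjunctive normal form, define a system $P(\Phi)$ as follows.
Its elements assign a nonempty subset of $\{0,1\}$ to each variable, in such a way that every clause contains a literal which is true under all the values assigned to its variable.
\emph{Splitting} a clause $C\vee C'$ means replacing it by $C\vee\lambda$ and $\neg\lambda\vee C'$, where $\lambda$ is a new variable or the negation of one. Here $C$ may be empty.
Lemma~\ref{lem:eliminate}, applied to the new variable, shows that splitting preserves the homotopy type of $P(\Phi)$.

We call $\Phi$ \emph{typed} if each variable is given a type in $\{1,2,3\}$ and each clause is either
\begin{itemize}
\item \emph{positive}: a disjunction of unnegated variables of pairwise distinct types, or
\item \emph{negative}: of the form $\neg b\vee\neg b'$, with $b$ and $b'$ of the same type.
\end{itemize}
Apart from the types, the next lemma and its proof follow Schnider and Weber \cite{SW23}.

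\begin{lemma}
\label{lem:formula}
Every nonempty finite simplicial complex $L$ is homotopy equivalent to $P(\Phi)$ for some typed formula $\Phi$.
\end{lemma}
\begin{proof}
Take a variable $b_v$ for each vertex $v$ of $L$. Take the clause $\bigvee_vb_v$, and the clause $\bigvee_{v\in\sigma}\neg b_v$ for each nonempty set $\sigma$ of vertices which is not a face.
Given $\eta$ in the resulting system, put $\sigma=\{\,v\mid\eta(b_v)=\{1\}\,\}$ and $\tau=\{\,v\mid1\in\eta(b_v)\,\}$.
This identifies the system with the poset of intervals $[\sigma,\tau]$ of nonempty faces of $L$, ordered by inclusion.
The map $[\sigma,\tau]\mapsto\tau$ is a homotopy equivalence, because $[\sigma,\tau]\leq[\sigma,\tau_0]\geq[\tau_0,\tau_0]$ contracts the fiber over the faces of $\tau_0$.

By splitting, arrange that all clauses have at most three literals, and give type $1$ to all variables introduced so far.
Split each clause $\lambda_1\vee\dots\vee\lambda_m$ into the positive clause $t_1\vee\dots\vee t_m$ and the clauses $\neg t_j\vee\lambda_j$, where the new variable $t_j$ has type $j$.
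The clauses which are still not of a permitted form are of three kinds. We split each with a new variable $s$.
\begin{enumerate}[label=(\roman*)]
\item A clause $\neg t\vee b$ with different types becomes $\neg t\vee\neg s$ and $s\vee b$, where $s$ has the type of $t$. Both are permitted.
\item A clause $\neg t\vee\neg b$ with different types becomes $\neg t\vee s$ and $\neg s\vee\neg b$, where $s$ has the type of $b$. The first is of kind (i), and the second is permitted.
\item A clause $\neg t\vee b$ with equal types becomes $\neg t\vee\neg s$ and $s\vee b$, where $s$ has another type. The first is of kind (ii), and the second is permitted.\qedhere
\end{enumerate}
\end{proof}

The construction below fixes colors by means of a frozen copy of the codomain. This is a common device in hardness proofs for recoloring; see, e.g., \cite{LNS}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
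The first assertion follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:examples}~(5).

Suppose that $H$ is not locally Helly, and take $z,x_1,\dots,x_k$ as in Lemma~\ref{lem:violation}.
The sets $A_i=N(z)\cap N(x_i)$ are the same in $H$ and in $H^+$. Each has at least two elements, any $k-1$ of them have a common element, and $\bigcap_iA_i=\emptyset$.
From now on neighborhoods are taken in $H^+$.
Let $\Lambda_i$ be the set of vertices adjacent to all of $A_i$. Then $\{x_i,z\}\subseteq\Lambda_i\subseteq V(H)$, since a new vertex of $H^+$ has only one neighbor in $H$.
Let $e_i$ and $e'_i$ be the new vertices of the triangle at $x_i$.

Let $L$ be a finite connected complex, and take $\Phi$ as in Lemma~\ref{lem:formula}.
We build a connected graph $G$ from a copy of $H^+$, with vertices denoted by $\hat y$ for $y\in V(H^+)$, by adding the following.
\begin{itemize}
\item For each variable $b$ of type $i$, a vertex $u_b$ adjacent to $\hat a$ for all $a\in A_i$.
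\item For each positive clause $C$, a vertex $w_C$ adjacent to $\hat z$, to $u_b$ for each $b$ in $C$, and to $\hat x_j$ for each $j\in J_C$. Here $J_C$ is the set of $j\in\{1,\dots,k\}$ which are not the type of a variable in $C$.
\item For each negative clause $\neg b\vee\neg b'$ of type $i$, a path $(u_b,v_1,v_2,v_3,v_4,u_{b'})$ with four new inner vertices. The vertices $v_1,v_2,v_3,v_4$ are also joined to $\hat x_i,\hat e_i,\hat e'_i,\hat x_i$, respectively.
\end{itemize}
Let $P$ consist of all $\eta\in\Hom(G,H^+)$ with $\eta(\hat y)=\{y\}$ for every $y$.
Because of the pendant triangles, each vertex $y$ of $H^+$ is the only vertex adjacent to all of $N(y)$.
Hence $P$ is closed upward as well as downward, and is a union of components of $\Hom(G,H^+)$.
As $L$ is connected, it suffices to prove that $P\simeq P(\Phi)$.

In the above notation, every $\eta\in P$ satisfies $\eta(u_b)\subseteq\Lambda_i$, $\eta(v_2)\subseteq\{x_i,e'_i\}$, and $\eta(v_3)\subseteq\{x_i,e_i\}$.
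The vertices of the forms $w_C$, $v_1$, and $v_4$ are pairwise nonadjacent, so Lemma~\ref{lem:eliminate} lets us forget them one after another.
We obtain a system $P'\simeq P$. It is defined by the three inclusions just stated and by the following conditions.
For each positive clause $C$,
\begin{equation}
\label{eqn:positive}
N(z)\cap\bigcap_{j\in J_C}A_j\cap\bigcap_{b\in C}\ \bigcap_{y\in\eta(u_b)}N(y)\neq\emptyset.
\end{equation}
For each negative clause,
\begin{equation}
\label{eqn:negative}
\begin{aligned}
\eta(u_b)&=\{x_i\}&&\text{or}&\eta(v_2)&=\{x_i\},\\
\eta(v_2)&=\{e'_i\}&&\text{or}&\eta(v_3)&=\{e_i\},\\
\eta(v_3)&=\{x_i\}&&\text{or}&\eta(u_{b'})&=\{x_i\}.
\end{aligned}
\end{equation}
Indeed, if $\eta(v_2)=\{x_i\}$, then any element of $A_i$ is an admissible value at $v_1$.
If $e'_i\in\eta(v_2)$, the only candidate is $e_i$, and it is admissible exactly when $\eta(u_b)=\{x_i\}$.
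This gives the first line of \eqref{eqn:negative}, and the third is symmetric. The second line expresses the edge $v_2v_3$.

For $\eta\in P'$, define $r\eta$ by replacing each element of $\eta(u_b)$ other than $x_i$ with $z$, for every variable $b$, where $i$ is the type of $b$.
Passing from $\eta$ to $\eta\cup r\eta$ only adds $z$ to sets $\eta(u_b)\neq\{x_i\}$. This affects neither \eqref{eqn:positive} nor \eqref{eqn:negative}.
The inequalities $\eta\leq\eta\cup r\eta\geq r\eta$ therefore show that $P'$ is homotopy equivalent to the subsystem $P''$ in which $\eta(u_b)\subseteq\{x_i,z\}$ for all $b$.

At $u_b$, read $z$ as $1$ and $x_i$ as $0$.
On $P''$, the intersection properties of the $A_j$ show that \eqref{eqn:positive} holds exactly when $\eta(u_b)=\{z\}$ for some $b$ in $C$. This is the condition imposed by the clause $C$.
If we regard $v_2$ and $v_3$ as Boolean variables too, then \eqref{eqn:negative} is the result of splitting $\neg b\vee\neg b'$ twice.
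Hence $P\simeq P''\simeq P(\Phi)\simeq L$.
\end{proof}

\begin{remark}
One cannot replace $H^+$ by $H$ in Theorem~\ref{thm:converse}.
The $3$-cube minus a vertex is not locally Helly, but it folds to $K_2$, so every Hom complex with this codomain has contractible components \cite{Koz06}.
We do not characterize the individual graphs $H$ for which all components of all $\Hom(G,H)$ are aspherical.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAFPP16}
M.~Adamaszek, H.~Adams, F.~Frick, C.~Peterson, and C.~Previte-Johnson.
Nerve complexes of circular arcs.
{\em Discrete Comput. Geom.}, 56:251--273, 2016.

\bibitem{BaKo06}
E.~Babson and D.~N. Kozlov.
Complexes of graph homomorphisms.
{\em Israel J. Math.}, 152:285--312, 2006.

\bibitem{BDS87}
H.-J. Bandelt, A.~D\"ahlmann, and H.~Sch\"utte.
Absolute retracts of bipartite graphs.
{\em Discrete Appl. Math.}, 16:191--215, 1987.

\bibitem{Bjo95}
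A.~Bj\"orner.
Topological methods.
In {\em Handbook of combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{BMMN16}
R.~C. Brewster, S.~McGuinness, B.~Moore, and J.~A. Noel.
A dichotomy theorem for circular colouring reconfiguration.
{\em Theoret. Comput. Sci.}, 639:1--13, 2016.

\bibitem{BN15}
R.~C. Brewster and J.~A. Noel.
Mixing homomorphisms, recolorings, and extending circular precolorings.
{\em J. Graph Theory}, 80:173--198, 2015.

\bibitem{BH99}
M.~R. Bridson and A.~Haefliger.
{\em Metric spaces of non-positive curvature}.
Springer, 1999.

\bibitem{Can84}
J.~W. Cannon.
The combinatorial structure of cocompact discrete hyperbolic groups.
{\em Geom. Dedicata}, 16:123--148, 1984.

\bibitem{CHJ11}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Finding paths between 3-colorings.
{\em J. Graph Theory}, 67:69--82, 2011.

\bibitem{CCHO20}
J.~Chalopin, V.~Chepoi, H.~Hirai, and D.~Osajda.
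Weakly modular graphs and nonpositive curvature.
{\em Mem. Amer. Math. Soc.}, 268(1309), 2020.

\bibitem{CuKo06}
S.~L. \v{C}uki\'c and D.~N. Kozlov.
The homotopy type of complexes of graph homomorphisms between cycles.
{\em Discrete Comput. Geom.}, 36:313--329, 2006.

\bibitem{Doc09}
A.~Dochtermann.
The universality of Hom complexes of graphs.
{\em Combinatorica}, 29:433--448, 2009.

\bibitem{FIKNS}
S.~Fujii, Y.~Iwamasa, K.~Kimura, Y.~Nozaki, and A.~Suzuki.
Homotopy types of Hom complexes of graph homomorphisms whose codomains are cycles.
arXiv:2408.04802.

\bibitem{FKN}
S.~Fujii, K.~Kimura, and Y.~Nozaki.
Homotopy types of Hom complexes of graph homomorphisms whose codomains are square-free.
{\em European J. Combin.}, Paper No.~104238, 2026. arXiv:2412.19039.

\bibitem{Hae22}
T.~Haettel.
A link condition for simplicial complexes, and CUB spaces.
arXiv:2211.07857.

\bibitem{Hat02}
A.~Hatcher.
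{\em Algebraic topology}.
Cambridge University Press, 2002.

\bibitem{Koz06}
D.~N. Kozlov.
A simple proof for folds on both sides in complexes of graph homomorphisms.
{\em Proc. Amer. Math. Soc.}, 134:1265--1270, 2006.

\bibitem{LNS}
J.-B. Lee, J.~A. Noel, and M.~Siggers.
Reconfiguring graph homomorphisms on the sphere.
arXiv:1810.01111.

\bibitem{Lov78}
L.~Lov\'asz.
Kneser's conjecture, chromatic number, and homotopy.
{\em J. Combin. Theory Ser. A}, 25:319--324, 1978.

\bibitem{Mat17}
T.~Matsushita.
Fundamental groups of neighborhood complexes.
{\em J. Math. Sci. Univ. Tokyo}, 24:321--353, 2017.

\bibitem{Mat25}
T.~Matsushita.
Hom complexes of graphs whose codomains are square-free.
arXiv:2412.19144.

\bibitem{Mey24}
S.~Meyer.
A dichotomy for finite abstract simplicial complexes.
Preprint, 2024.

\bibitem{MO24}
S.~Meyer and J.~Opr\v{s}al.
A topological proof of the Hell--Ne\v{s}et\v{r}il dichotomy.
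arXiv:2409.12627.

\bibitem{SW23}
P.~Schnider and S.~Weber.
A topological version of Schaefer's dichotomy theorem.
arXiv:2307.03446.

\bibitem{Wro17}
M.~Wrochna.
Square-free graphs are multiplicative.
{\em J. Combin. Theory Ser. B}, 122:479--507, 2017.

\bibitem{Wro20}
M.~Wrochna.
Homomorphism reconfiguration via homotopy.
{\em SIAM J. Discrete Math.}, 34:328--350, 2020.

\end{thebibliography}
\end{document}
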